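\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}

\title{Local and Global Higgsing of Seven-Branes\\ in F-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deformation of a Weierstrass model that breaks the gauge symmetry near a seven-brane need not exist globally, and the known local formulas give only lower bounds on the symmetry that cannot be broken. We give exact local criteria. On a base of any dimension, a deformation defined near a connected component of the locus $f=g=0$ agrees with a global one up to explicit orders. In particular, a non-abelian seven-brane in that component can be completely Higgsed globally if and only if it can be near the component. We then settle the question, left open by Morrison and Taylor, of when their bounds on the orders of vanishing are attained. The bounds are exact in six dimensions once reducible curves are allowed. In four dimensions they can miss an entire gauge factor, but they become exact when the same test is applied on a blow-up of the base. This holds for toric and non-toric bases, and in the presence of Tate tunings. Finally, we show that the non-Higgsable gauge algebra, including monodromy, is determined by a neighborhood of the relevant base loci.
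\end{abstract}

\section{Introduction}

A large part of the known landscape of string vacua comes from F-theory \cite{Vafa}, and a general feature of that part is gauge symmetry which no deformation of the geometry can break. These non-Higgsable clusters were classified in six dimensions in \cite{MT6}. In four dimensions they can contain the non-abelian part of the standard model \cite{GHST}, they form chains, branchings and loops \cite{MT4}, and they occur on most bases in the ensembles that have been surveyed \cite{HT,TW}.

Grassi, Halverson and Shaneson \cite{GHS} argued that the Higgs mechanism of F-theory should be studied by deforming the Weierstrass model, with the massive gauge bosons appearing as string junctions \cite{GHS1}. They showed how a global deformation restricts to a local one. They also showed, in examples, that a local deformation recovers the gauge algebra even when no global deformation exists. This leaves open which local deformations belong to the compact theory.

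In this paper we study that converse problem. Our results are the following.
\begin{enumerate}
\item[1)] \emph{A deformation defined near a connected component of $\{f=g=0\}$ agrees with a global deformation up to explicit orders} (Theorem \ref{thm:ext}).
\item[2)] \emph{The forced orders of vanishing of $f$ and $g$ are computed exactly by testing line bundles on divisors, provided that exceptional divisors are included} (Theorem \ref{thm:rule}).
\item[3)] \emph{The non-Higgsable gauge algebra is determined near the base loci of $f$ and $g$} (Theorem \ref{thm:algebra}).
\end{enumerate}
None of these requires a resolution of the elliptic fibration, a toric description, or smoothness of the divisor wrapped by the seven-brane.

The rest of this introduction fixes notation and reviews what is known. Section \ref{sec:glimpse} treats a four-dimensional example in which the existing local formula fails, and shows how to repair it. Section \ref{sec:ext} extends local deformations to global ones, and section \ref{sec:nhc} determines the non-Higgsable structure of an arbitrary base.

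\vspace{.4cm}
\noindent\emph{\textbf{Weierstrass models and local deformations.}}

Let $B$ be a smooth complex projective variety and put $L=-K_B$. A Weierstrass model is
\begin{equation}
y^2=x^3+fx+g,\qquad f\in H^0(B,4L),\quad g\in H^0(B,6L),
\end{equation}
with $\Delta=4f^3+27g^2$ not identically zero. We call $B$ an \emph{F-theory base} if some Weierstrass model over it has canonical singularities. Gauge algebras are the geometric ones, read from the Kodaira type and the monodromy \cite{BIKMSV}. We do not consider flux, and, as in \cite{GHS}, the base is held fixed.

A \emph{local deformation} near a closed set $\Sigma\subset B$ replaces $(f,g)$ by holomorphic sections $(\hat f,\hat g)$ of $4L$ and $6L$ on a neighborhood of $\Sigma$. Following \cite{GHS}, it is \emph{completely Higgsing} along a prime divisor $Z$ if its discriminant does not vanish identically on $Z$. The local models used for non-Higgsable clusters in \cite{GHS} omit part of $Z$, and for that reason they can always be deformed. Our neighborhoods always contain all of $Z$.

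\vspace{.4cm}
\noindent\emph{The Morrison--Taylor bound.}

Suppose that every section of $nL$ is known to vanish on an effective divisor $D$. If $Z$ is a prime divisor with
\begin{equation}\label{eq:MT}
H^0\bigl(Z,\cO_Z(nL-D)\bigr)=0,
\end{equation}
then every section vanishes on $D+Z$. Iterating this test for $n=4,6$ is the method of Morrison and Taylor \cite[\S3]{MT4}. It gives lower bounds for the orders of $f$ and $g$, and they leave open whether non-local structure can force higher orders \cite[\S3.2]{MT4}. Wang and Zhang \cite{WZ} remark that the true orders can be higher. In the absence of an exact local dictionary, they fitted decision trees to toric data, where the answer can be found by listing all global monomials. We know of no earlier local rule that is exact on general threefold bases.

\vspace{.4cm}
\noindent\emph{Results from birational geometry.}

We use the standard terminology of \cite{KM} and four published results.

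\begin{enumerate}
\item[(I)] \emph{Injectivity.} Let $W$ be smooth and projective, and let $\Gamma$ be a $\bQ$-divisor with simple normal crossing support and coefficients in $[0,1]$. Let $M$ be an integral divisor with $M-K_W-\Gamma$ semiample, and let $S$ be an effective divisor with $\Supp S\subset\Supp\Gamma$. Then
\[
H^0(W,M+S)\longrightarrow H^0\bigl(S,\cO_S(M+S)\bigr)
\]
is surjective. Indeed, after adding to $\Gamma$ a general divisor with small coefficient we have $M\sim_\bQ K_W+\Gamma$. The map $H^1(M)\to H^1(M+S)$ is then injective by the theorem of Esnault--Viehweg \cite{EV} and Ambro \cite[Theorem 2.3]{Ambro}; see also \cite[Theorem 1.4]{Fujino}.

\item[(II)] \emph{Canonical bundle formula.} An F-theory base carries an effective $\bQ$-divisor $\Theta\sim_\bQ L$ such that $(B,\Theta)$ is klt \cite[Theorem 0.2]{AmbroModuli}. That is, $\mu^*\Theta-K_{W/B}$ has all coefficients less than one on any resolution $\mu:W\to B$.

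\item[(III)] \emph{Minimal models.} A projective klt pair $(B,\Gamma)$ with $K_B+\Gamma$ $\bQ$-linearly equivalent to an effective divisor has a minimal model on which the log canonical divisor is semiample, provided $\dim B\le3$ \cite{Flips,KMM} or $\Gamma$ is big \cite{BCHM}.

\item[(IV)] \emph{Negativity.} Let $W$ be smooth, let $\nu:W\to B'$ be a birational morphism of normal projective varieties, and let $G\neq0$ be effective and $\nu$-exceptional. Then some component of $G$ is covered by $\nu$-contracted curves $C$ with $G\cdot C<0$ \cite[Lemma 3.6.2 and its proof]{BCHM}.
\end{enumerate}

Lemma \ref{lem:ext} below is a special case of Ambro's extension theorem, and the threshold argument in section \ref{sec:rule} adapts the Kawamata--Shokurov proof of the basepoint-free theorem \cite{KM}. Zariski decomposition was the tool of \cite{MT6} on surfaces. Its higher-dimensional form has recently been used to study sections of line bundles on varieties of Calabi--Yau type \cite{CLS}.

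\section{A Glimpse of the Problem in Four Dimensions}\label{sec:glimpse}

We begin with a base on which a seven-brane can be Higgsed in a full neighborhood of its divisor, but not globally.

Start from $\bP(\cO\oplus\cO(3))$ over $\bP^2$, and let $Z\cong\bP^2$ be the section with normal bundle $\cO(-3)$. Blow up a point away from $Z$, and let $C$ be the strict transform of the fiber through it. Then blow up a line in the exceptional plane that meets $C$. The resulting smooth threefold $B$ is toric, with rays
\begin{equation}
\begin{gathered}
v_0=(0,0,1),\quad v_1=(1,0,1),\quad v_2=(0,1,1),\quad v_3=(-1,-1,1),\\
v_4=(0,0,-1),\quad v_5=v_1+v_2+v_4,\quad v_6=v_2+v_5 .
\end{gathered}
\end{equation}
Here $Z$ corresponds to $v_0$, and $C$ to the cone spanned by $v_1$ and $v_2$. The relation $v_0+v_6=v_1+2v_2$ gives
\begin{equation}
N_{C/B}=\cO(-1)\oplus\cO(-2),\qquad L\cdot C=-1,\qquad Z\cdot C=1 .
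\end{equation}

A monomial section of $nL$ with orders $(j,p,q)$ along $v_0,v_1,v_2$ has orders
\begin{equation}\label{eq:orders}
3j-p-q,\qquad 2n-j,\qquad p+q-j,\qquad p+2q-j-n
\end{equation}
along $v_3,\dots,v_6$. These must be non-negative, so $n+j\le p+2q\le 6j$ and $j\ge n/5$. The least allowed value of $j$ is attained by $(1,0,3)$ for $n=4$ and by $(2,0,4)$ for $n=6$. Thus the general $f$ and $g$ vanish to orders $(1,2)$ on $Z$, which carries a non-Higgsable $\mathfrak{su}(2)$ of type $III$.

There are six torus-fixed points outside $Z\cup C$. At each of them one of the monomials
\[
(2n,0,6n),\ (2n,6n,0),\ (2n,0,2n),\ (2n,3n,0),\ (2n,n,n),\ (n,0,n)
\]
is non-zero. Hence the base locus of $|nL|$ is exactly $Z\cup C$. For $n=6$ the six lattice neighbors of $(6,6,6)$ also give sections, so this point is interior to the Newton polytope of $g$. This is the usual criterion for a toric variety to be an F-theory base \cite[\S4.1]{WZ}.\footnote{At the point $Z\cap C$ the orders of $(f,g)$ are $(4,6)$. Such points of codimension three are allowed in \cite{MT4,WZ}.}

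The local geometry of $Z$ gives no sign of the $\mathfrak{su}(2)$. A neighborhood of $Z$ is an open set in the total space of $K_{\bP^2}$, where $L$ is trivial. Therefore $(f,g)\mapsto(f,g+\varepsilon)$ is a completely Higgsing deformation defined around all of $Z$. The test \eqref{eq:MT} with $D=0$ fails on $Z$ for the same reason. It fails on every other divisor because none lies in the base locus. The Morrison--Taylor bound therefore detects no gauge symmetry on $B$.

Now blow up $C$, with exceptional divisor $E$. The strict transform $\tilde Z$ is $\bP^2$ blown up at a point; write $h$ and $e$ for its line and exceptional classes. Apply the same test to the pullback of $nL$, with $D=j\tilde Z+dE$. The two spaces of sections are
\begin{equation}
H^0(\tilde Z,\,3jh-de),\qquad
H^0\bigl(C,\ \cO(-n-j)\otimes\mathrm{Sym}^d(\cO(1)\oplus\cO(2))\bigr).
\end{equation}
So the test raises $j$ whenever $d>3j$, and raises $d$ whenever $2d<n+j$. Starting from zero, it reaches $(j,d)=(1,3)$ for $n=4$ and $(j,d)=(2,4)$ for $n=6$. These are the correct orders on $Z$.

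The obstruction comes from a curve attached to $Z$, which a test on the divisors of $B$ cannot see. We now show that including such loci is sufficient in general.

\section{From Local to Global Deformations}\label{sec:ext}

The extension property rests on the Calabi--Yau condition, which allows us to write $nL=K_B+(n+1)L$. We first state it for a single section, and then apply it to Weierstrass and Tate coefficients. In this section $B$ has any dimension.

\subsection{Extending Sections}

For a linear system $\fd$, let $\Bs\fd$ be its base locus and $\ord_Z\fd$ the order of its general member along $Z$. The following is \cite[Theorem 6.2]{Ambro} in the form that we need. We include the short derivation from (I).

\begin{lemma}\label{lem:ext}
Let $\fd\subset|kL|$ be a non-empty linear system, with $k,n\ge1$, and put $c=(n+1)/k$. There is an ideal sheaf $\cJ$, with zero set in $\Bs\fd$, such that
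\[
H^0(B,nL)\longrightarrow H^0\bigl(B,\cO_B(nL)\otimes\cO_B/\cJ\bigr)
\]
is surjective, and $\ord_Z\cJ=\lceil c\,\ord_Z\fd\rceil-1$ for every prime divisor $Z\subset\Bs\fd$.
\end{lemma}

\begin{proof}
Choose a log resolution $\mu:W\to B$ of $\fd$, with fixed part $F$, so that $\mu^*kL-F$ is free. Write $cF-K_{W/B}=\sum\theta_EE$ and set
\[
D^+=\sum_{\theta_E>0}(\lceil\theta_E\rceil-1)E,\qquad
D^-=\sum_{\theta_E<0}\lceil-\theta_E\rceil E,\qquad
\cJ=\mu_*\cO_W(-D^+).
\]
The ideal $\cJ$ has the stated zero set and orders, and $D^-$ is exceptional. The divisor $\Gamma=cF-K_{W/B}-D^++D^-$ has coefficients in $[0,1]$, and its support contains $D^+$. Moreover
\[
(\mu^*nL-D^++D^-)-K_W-\Gamma\sim_\bQ c\,(\mu^*kL-F)
\]
is semiample. By (I), every section of $\mu^*nL+D^-$ on $D^+$ extends to $W$.

Now take a section of $nL$ modulo $\cJ$. Its local lifts pull back to a section on $D^+$, which we multiply by the equation of $D^-$ and extend to $W$. Since $D^-$ is exceptional, the extension is the equation of $D^-$ times $\mu^*s$ for some $s\in H^0(B,nL)$. The divisors $D^+$ and $D^-$ have no common component, so $s$ agrees with the given section modulo $\cJ$.
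\end{proof}

A holomorphic section $\hat s$ near a connected component of $\Bs\fd$ gives a section modulo $\cJ$, if we take it to be zero near the other components. This section is algebraic, because the subscheme defined by $\cJ$ is projective. Hence $\hat s$ agrees with a global section modulo $\cJ$. Only a finite jet of $\hat s$ is used.

\subsection{Deformations of Weierstrass Models}

Fix a Weierstrass model, not necessarily general, with minimal Kodaira fibers in codimension one. A seven-brane of type $I_N$ can always be completely Higgsed, by rescaling $f$. All other seven-branes lie in $\{f=g=0\}$. For a prime divisor $Z=\{z=0\}$ in this locus put
\begin{equation}
m=\min(3\ord_Zf,\,2\ord_Zg),\qquad
\alpha=\left\lfloor\frac{5m}{12}\right\rfloor,\qquad
\beta=\left\lfloor\frac{7m}{12}\right\rfloor .
\end{equation}
The values are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
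Fiber & $II$ & $III$ & $IV$ & $I_N^*$ & $IV^*$ & $III^*$ & $II^*$\\ \hline
$m$ & $2$ & $3$ & $4$ & $6$ & $8$ & $9$ & $10$\\
$(\alpha,\beta)$ & $(0,1)$ & $(1,1)$ & $(1,2)$ & $(2,3)$ & $(3,4)$ & $(3,5)$ & $(4,5)$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:ext}
Let $\Sigma$ be a connected component of $\{f=g=0\}$.
\begin{enumerate}
\item[(a)] For every local deformation $(\hat f,\hat g)$ near $\Sigma$ there are global sections $s_4$ of $4L$ and $s_6$ of $6L$ such that, on every prime divisor $Z\subset\Sigma$,
\[
s_4\equiv\hat f\pmod{z^\alpha},\qquad s_6\equiv\hat g\pmod{z^\beta}.
\]
\item[(b)] Let $Z\subset\Sigma$ carry a non-abelian gauge algebra. A completely Higgsing deformation along $Z$ exists globally if and only if one exists near $\Sigma$.
\item[(c)] Let $Z\subset\Sigma$ carry a starred fiber. Suppose that a local deformation near $\Sigma$ lowers $m$ and leaves a fiber of type $II$, $III$, $IV$, $I_0^*$, $IV^*$ or $III^*$ on $Z$. Then there are arbitrarily small global deformations with the same fiber type and gauge algebra on $Z$.
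\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:ext}, with $n=4$ and $n=6$, to the subsystem of $|12L|$ spanned by $f^3$ and $g^2$. Its base locus is $\{f=g=0\}$ and its order on $Z$ is $m$. Neither $5m/12$ nor $7m/12$ is an integer, so the orders of the two ideals are $\alpha$ and $\beta$. This proves (a).

In (b) we have $m\ge3$, so $\alpha,\beta\ge1$. If $(\hat f,\hat g)$ is completely Higgsing, one of the two sections is non-zero on $Z$. By (a), so is $s_4$ or $s_6$. Then $(f+\varepsilon s_4,g)$ or $(f,g+\varepsilon s_6)$ is completely Higgsing for every $\varepsilon\ne0$. The converse follows by restriction.

For (c), the table shows that starred fibers have $z^\alpha\mid f$, $z^\beta\mid g$ and $m=\min(3\alpha,2\beta)$. The global model
\begin{equation}
(f+\varepsilon^2s_4,\ g+\varepsilon^3s_6)
\end{equation}
therefore agrees with $(\varepsilon^2\hat f,\varepsilon^3\hat g)$ modulo $(z^\alpha,z^\beta)$. Let $\hat m<m$ be the value for the local deformation. For the listed types, the fiber and its monodromy are determined by the terms of $\hat f$ of order at most $\hat m/3<\alpha$ and the terms of $\hat g$ of order at most $\hat m/2<\beta$. They are unchanged by the rescaling with $\varepsilon$.
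\end{proof}

The orders $(\alpha,\beta)$ have a direct physical meaning. Theorem \ref{thm:ext} controls the coefficients of the monomials
\begin{equation}\label{eq:monomials}
xz^i\quad(i<\alpha),\qquad z^j\quad(j<\beta)
\end{equation}
in the Weierstrass equation. Compare these with the miniversal deformation of the transverse singularity.
\begin{center}
\begin{tabular}{c|c|c|l}
Fiber & Singularity & $y^2=$ & Deformations spanned by\\ \hline
$III$ & $A_1$ & $x^3+xz$ & $1$\\
$IV$ & $A_2$ & $x^3+z^2$ & $1,\ x$\\
$I_0^*$ & $D_4$ & $x^3+f_2xz^2+g_3z^3$ & $1,\ z,\ x$, and one of $z^2,\ xz$\\
$IV^*$ & $E_6$ & $x^3+z^4$ & $z^j,\ xz^j\ (j\le2)$\\
$III^*$ & $E_7$ & $x^3+xz^3$ & $z^j\ (j\le4),\ x,\ xz$\\
$II^*$ & $E_8$ & $x^3+z^5$ & $z^j,\ xz^j\ (j\le3)$
\end{tabular}
\end{center}
In each row, \eqref{eq:monomials} consists of these monomials and exactly one more, which accounts for the position of the stack. Thus the theorem extends, to first order, every Casimir parameter of the seven-brane.

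As a check, take the $\mathfrak g_2$ model of \cite{GHS}, with $f=z^2p_{10}$ and $g=z^3p_{15}$ on $\bP^2$. The local data are the sections of $\cO(12)$ on $2Z$ and of $\cO(18)$ on $3Z$. They number $(13+12)+(19+18+17)=79$, and two of them move the line. The remaining $77=13\cdot7-14$ match the thirteen hypermultiplets in the $\mathbf 7$ \cite{BIKMSV}, less those eaten when $\mathfrak g_2$ is broken.

\subsection{Deformations of Tate Tunings}

Partial Higgsings such as $\mathfrak{su}(N)\to\mathfrak{su}(N-1)$ are described by lowering the orders of vanishing of the Tate coefficients $a_n\in H^0(B,nL)$. A tuning requires each $a_n$ to vanish on an effective divisor. These Higgsings are also decided locally.

\begin{corollary}\label{cor:tate}
Let $A$ be an effective divisor with $|nL-A|\neq\emptyset$, and let $\Sigma$ be a union of connected components of $\Supp A\cup\Bs|nL-A|$. Every section of $nL$ near $\Sigma$ agrees there, modulo $\cO_B(-A)$, with a global section that vanishes on the rest of $A$.
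\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:ext} to $\fd=A+|nL-A|$, with $k=n$. For an integer $r\ge1$ we have $\lceil(n+1)r/n\rceil-1\ge r$, so $\cJ\subset\cO_B(-A)$.
\end{proof}

Adding a small multiple of this global section to $a_n$ lowers exactly those orders of $A$ that the local section lowers, and to the same values. The corollary applies to every Kodaira type. It covers, for instance, the changes $III\to I_2$ and $IV\to I_3$, which turn the non-perturbative $\mathfrak{su}(2)$ and $\mathfrak{su}(3)$ branes of \cite{GHS} into ordinary stacks.

\section{Non-Higgsable Clusters on General Bases}\label{sec:nhc}

So far we have started from a given Weierstrass model. We now start from the base alone. We first find the forced orders of vanishing, and then the monodromy.

\subsection{Exact Orders of Vanishing}\label{sec:rule}

Fix $n\ge1$ and an effective divisor $A$ with $|nL-A|\ne\emptyset$, and let $\fd=A+|nL-A|$. Non-Higgsable clusters correspond to $A=0$ and $n=4,6$. Other choices describe the additional vanishing forced by a Tate tuning, which is one source of automatic enhancement \cite{RT}.

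A \emph{model} of $B$ is a birational morphism $\mu:W\to B$ from a smooth projective variety. Let $F$ be the fixed part of $\mu^*\fd$. The coefficients of $\mu_*F$ are the orders we want. Starting from $D=\mu^*A$, apply the following step for as long as possible.
\begin{quote}
\emph{If $S\neq0$ is a reduced divisor on $W$ with $H^0\bigl(S,\cO_S(\mu^*nL-D)\bigr)=0$, replace $D$ by $D+S$.}
\end{quote}
Each step preserves $\mu^*A\le D\le F$, so the process stops. For $W=B$ and irreducible $S$ it is the test \eqref{eq:MT}.

\begin{theorem}\label{thm:rule}
Let $B$ be an F-theory base, and suppose that $\dim B\le3$ or that $L$ is big.
\begin{enumerate}
\item[(a)] There is a model $W$ on which the process ends with $\mu_*D=\mu_*F$, whatever the order of the steps. It can be chosen to dominate any given model.
\item[(b)] On any model, let $D$ be an integral divisor with $\mu^*A\le D\le F$ and $\mu_*D\neq\mu_*F$. Then $\mu^*nL-D$ has no non-zero section on some non-empty proper closed subset, taken with its reduced structure.
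\item[(c)] If $\dim B=2$, the process is exact on $B$ itself.
\end{enumerate}
If $L$ is big, irreducible divisors $S$ suffice in (a) and (c).
\end{theorem}

The true order along a divisor of $B$ is therefore the largest lower bound that the test produces on any model. Part (b) gives a criterion for stopping: if no closed subset obstructs, the orders already found are exact.

\begin{proof}
The proof has four steps. The first sets up the model, the second recovers the vanishing visible in all large multiples of $nL-A$, and the third recovers the rest.

\vspace{.2cm}
\noindent\emph{Step 1: the model.}
Take $\Theta$ as in (II) and a divisor $M_0\in|nL-A|$. For small rational $\delta>0$ the pair $(B,\Theta+\delta M_0)$ is klt, and its log canonical divisor is $\bQ$-linearly equivalent to $\delta M_0$. Let $B'$ be the minimal model given by (III).

Choose a model $W$ with a morphism $\nu:W\to B'$, such that $\mu^*nL-F$ is free. Then
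\begin{equation}
\mu^*nL\sim_\bQ P+N,
\end{equation}
where $P$ is the pullback of a semiample divisor on $B'$, and $N-\mu^*A$ is effective and $\nu$-exceptional. We may assume that $\mu^*\Theta$, $F$, $N$ and the $\mu$-exceptional divisors together have simple normal crossing support.

For small rational $\epsilon>0$ put
\begin{equation}
T=(1-\epsilon)\mu^*\Theta+\frac{\epsilon}{n}F-K_{W/B}.
\end{equation}
This divisor has three properties:
\begin{itemize}
\item all its coefficients are less than one;
\item on divisors that are not $\mu$-exceptional its coefficients are non-negative, and positive on the components of $F$;
\item $-K_W-T\sim_\bQ(\epsilon/n)(\mu^*nL-F)$ is semiample.
\end{itemize}
Now let $D$ be any integral divisor with $\mu^*A\le D\le F$ and $\mu_*D\ne\mu_*F$. We show that a further step is possible, which proves (a). We write $D_E$ for the coefficient of $D$ along a prime divisor $E$.

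\vspace{.2cm}
\noindent\emph{Step 2: the case $D\not\ge N$.}
Write $N-D=G-G'$ with $G,G'$ effective and without common components. Then $0\ne G\le N-\mu^*A$, so $G$ is $\nu$-exceptional. By (IV), some component $E$ of $G$ is covered by contracted curves $C$ with $G\cdot C<0$. Such a curve through a general point of $E$ is not contained in $G'$, and $P\cdot C=0$. Hence
\[
(\mu^*nL-D)\cdot C=G\cdot C-G'\cdot C<0 .
\]
Every section of $\mu^*nL-D$ on $E$ vanishes on these curves, and so is zero. We may take $S=E$.

\vspace{.2cm}
\noindent\emph{Step 3: the case $D\ge N$.}
For $0\le c\le1$ consider
\begin{equation}
T_c=T+(1-c)N+cF .
\end{equation}
For rational $c$ the divisor
\begin{equation}\label{eq:semiample}
\mu^*nL-K_W-T_c\sim_\bQ(-K_W-T)+(1-c)P+c\,(\mu^*nL-F)
\end{equation}
is semiample.

At $c=0$ we have $(T_c)_E<D_E+1$ for every $E$. By assumption some non-exceptional divisor $Z$ has $F_Z\ge D_Z+1$, and then $(T_1)_Z>D_Z+1$ because $T_Z>0$. So there is a first value $c_0\in(0,1)$ at which $(T_c)_E=D_E+1$ for some $E$. Let $S$ be the sum of these divisors. Since $T_E<1$, each component of $S$ satisfies $(1-c_0)N_E+c_0F_E>D_E$, and therefore
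\begin{equation}\label{eq:strict}
F_E>D_E\ge N_E .
\end{equation}
In particular $(T_c)_E$ is strictly increasing in $c$ on $S$.

Fix a rational $c<1$ slightly larger than $c_0$, and put $D'=\lfloor T_c\rfloor-S$. Then $D'\le D$, with equality along $S$, and $S$ lies in the support of the fractional part $\{T_c\}$. By \eqref{eq:semiample} we can apply (I) with $\Gamma=\{T_c\}$ and $M=\mu^*nL-D'-S$. The restriction map
\begin{equation}\label{eq:restriction}
H^0(W,\mu^*nL-D')\longrightarrow H^0\bigl(S,\cO_S(\mu^*nL-D')\bigr)
\end{equation}
is therefore surjective.

This map is also zero. To see this, note that $D'\ge\mu^*A$ along every non-exceptional divisor. On $S$ this holds because $D'=D$, and elsewhere because $T\ge0$ and $N,F\ge\mu^*A$. A section on the left of \eqref{eq:restriction} thus comes from a section of $nL$ on $B$ that vanishes on $A$. Its pullback vanishes on $F$, and so by \eqref{eq:strict} its restriction to $S$ is zero.

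The right side of \eqref{eq:restriction} therefore vanishes. The divisor $D-D'$ is effective and has no component in $S$, so multiplication by its equation embeds $H^0(S,\cO_S(\mu^*nL-D))$ in that space. Hence $S$ gives a further step.

\vspace{.2cm}
\noindent\emph{Step 4: the remaining statements.}
For (b), pull $D$ back to a higher model as in Step 1, and let $\bar S$ be the image of the divisor $S$ found there. Sections on the reduced set $\bar S$ pull back injectively to $S$, so they all vanish. If $B$ is a surface and $\bar S\subset B$, then $\bar S$ has no isolated point, since such a point would support a section. It is therefore a reduced curve, which proves (c).

Finally, suppose that $L$ is big, and write $L\sim_\bQ H+G_0$ with $H$ ample and $G_0$ effective. Include $G_0$ in the normal crossing condition of Step 1. There is an effective exceptional $\bQ$-divisor $G_1$ with $\mu^*H-G_1$ ample. Replace $T$ by
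\[
(1-\eta)T+\eta\,(\mu^*G_0+G_1-K_{W/B})
\]
for small rational $\eta>0$. The first two properties of $T$ are preserved, and $-K_W-T$ is now ample. It remains ample if we slightly raise the coefficient of $T$ along one component of the divisor $S$ of Step 3. That component then reaches its threshold before any other, so Step 3 produces an irreducible divisor.
\end{proof}

Both extensions of the test \eqref{eq:MT} are needed. Section \ref{sec:glimpse} shows that exceptional divisors cannot be omitted when $\dim B=3$. For reducible divisors, take a Halphen surface whose multiple fiber has type $5I_2$. Here $L$ is the class of the reduced fiber $S$, and $L|_S$ has order five. Thus $S$ is fixed in $|4L|$ and $|6L|$, although $L$ is trivial on each of its two components.

\subsection{The Gauge Algebra}

The orders of vanishing fix the Kodaira type of the general model. For types $IV$, $I_0^*$ and $IV^*$ the algebra depends in addition on whether
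\begin{equation}\label{eq:covers}
\psi^2-g_2,\qquad \psi^3+f_2\psi+g_3,\qquad \psi^2-g_4,
\end{equation}
respectively, factor over the function field of $Z$. Here $f_i$ and $g_j$ are the leading coefficients along $Z$. They lie beyond the orders guaranteed by Corollary \ref{cor:tate}. We reach them by using the divisor of $f$ to extend sections of $6L$, and the divisor of $g$ to extend sections of $4L$.

Let $B$ be an F-theory base of any dimension with $|4L|$ and $|6L|$ non-empty. Let $Z$ be a prime divisor on which the general $f$ and $g$ have orders $a,b\ge1$. Define $\Sigma_Z$ to be the connected component containing $Z$ of
\begin{equation}\label{eq:cluster}
\Bs|4L|\cup\Bs|6L| .
\end{equation}
If $(a,b)=(2,3)$, first add to \eqref{eq:cluster} the base loci of those of $|4L-3Z|$ and $|6L-4Z|$ that are non-empty. In the example of section \ref{sec:glimpse}, $\Sigma_Z=Z\cup C$.

\begin{theorem}\label{thm:algebra}
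Every Weierstrass model $(\hat f,\hat g)$ defined near $\Sigma_Z$ vanishes to orders at least $(a,b)$ on $Z$. If its Kodaira type on $Z$ is that of the general global model, its gauge algebra contains that of the general global model. Thus the local and global non-Higgsable gauge algebras on $Z$ coincide.
\end{theorem}

\begin{proof}
The statement about orders is Corollary \ref{cor:tate}, with $A$ the fixed part of $|4L|$ or $|6L|$.

If the polynomial \eqref{eq:covers} factors for the general global model, it factors for every global model. It therefore suffices to show that the relevant leading coefficients of $\hat f$ and $\hat g$ are those of global sections. For $(a,b)\ne(2,3)$ we apply Lemma \ref{lem:ext} as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
Fiber & $(a,b)$ & Coefficient & $n$ & $\fd$ & $\ord_Z\cJ$\\ \hline
$IV$ & $(\ge2,\,2)$ & $\hat g_2$ & $6$ & $|4L|$ & $\lceil7a/4\rceil-1\ge3$\\
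$I_0^*$ & $(\ge3,\,3)$ & $\hat g_3$ & $6$ & $|4L|$ & $\lceil7a/4\rceil-1\ge5$\\
$I_0^*$ & $(2,\,\ge4)$ & $\hat f_2$ & $4$ & $|6L|$ & $\lceil5b/6\rceil-1\ge3$\\
$IV^*$ & $(\ge3,\,4)$ & $\hat g_4$ & $6$ & $|4L|$ & $\lceil7a/4\rceil-1\ge5$
\end{tabular}
\end{center}
In each row $\ord_Z\cJ$ exceeds the order of the coefficient, so the coefficient extends.

Now let $(a,b)=(2,3)$. If the general cubic is irreducible, the algebra is $\mathfrak g_2$ and there is nothing to prove. Otherwise we claim that the function $\rho=g_3^2/f_2^3$ on $Z$ is constant for general $f$ and $g$.

Indeed, for general $\lambda\in\bC$ the cubic $\psi^3+f_2\psi+\lambda g_3$ has a root. Writing the root as $g_3w/f_2$ gives
\[
\rho=-\frac{w+\lambda}{w^3}.
\]
Suppose that $\rho$ is not constant, and pass to a smooth model of $Z$ on which $\rho$ is a morphism to $\bP^1$. It factors through the displayed function of $w$, which has the critical value $-4/(27\lambda^2)$. The fiber of $\rho$ over this value is therefore non-reduced for general $\lambda$. This contradicts generic smoothness and proves the claim.

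Since $f$ and $g$ vary independently, the global coefficients $f_2$ span a one-dimensional space, and so do the $g_3$. If $|4L-3Z|$ is non-empty, apply Lemma \ref{lem:ext} to $\fd=3Z+|4L-3Z|$ with $n=4$. Then $\ord_Z\cJ\ge\lceil15/4\rceil-1=3$, so $\hat f_2$ extends. If it is empty, then $h^0(4L)=1$ and the whole divisor of $f$ is fixed. By Corollary \ref{cor:tate}, $\hat f/f$ is holomorphic near $Z$. It is therefore constant on the compact divisor $Z$, and again $\hat f_2$ is a global coefficient. The same argument applies to $\hat g_3$, using $\lceil28/6\rceil-1=4$.
\end{proof}

\section{Conclusions}

We have studied when a local deformation of a seven-brane describes a Higgsing of the compact theory, and how to find the symmetry that no deformation breaks. The main points are these.
\begin{itemize}
\item A deformation near a connected component of $\{f=g=0\}$ extends through all the Casimir parameters of fibers of type $III$, $IV$, $I_0^*$, $IV^*$, $III^*$ and $II^*$. Complete Higgsing is decided near that component, in every dimension.
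\item In four dimensions a neighborhood of the seven-brane alone is not enough. A single curve can force an $\mathfrak{su}(2)$ on a divisor that is locally Higgsable.
\item The Morrison--Taylor test, extended to reduced divisors on a blow-up, gives the exact orders of vanishing on every F-theory base of dimension at most three. The same is true in the presence of Tate tunings.
\item The monodromy of a non-Higgsable seven-brane is determined near $\Sigma_Z$.
\end{itemize}

These results have three limitations. Theorem \ref{thm:rule} gives no bound on the number of blow-ups required. Theorem \ref{thm:algebra} does not cover bases on which $f$ or $g$ vanishes identically. Finally, a global extension matches a local deformation only to finite order, so it need not preserve a non-linear tuning that is not in Tate form. In four dimensions it also remains to determine which of these deformations survive the superpotential induced by flux.

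\begin{thebibliography}{99}

\bibitem{Vafa} C.~Vafa, ``Evidence for F-theory,'' Nucl. Phys. B469 (1996) 403, hep-th/9602022.

\bibitem{MT6} D.~R.~Morrison and W.~Taylor, ``Classifying bases for 6D F-theory models,'' arXiv:1201.1943.

\bibitem{GHST} A.~Grassi, J.~Halverson, J.~Shaneson and W.~Taylor, ``Non-Higgsable QCD and the Standard Model spectrum in F-theory,'' arXiv:1409.8295.

\bibitem{MT4} D.~R.~Morrison and W.~Taylor, ``Non-Higgsable clusters for 4D F-theory models,'' arXiv:1412.6112.

\bibitem{HT} J.~Halverson and W.~Taylor, ``$\bP^1$-bundle bases and the prevalence of non-Higgsable structure in 4D F-theory models,'' arXiv:1506.03204.

\bibitem{TW} W.~Taylor and Y.-N.~Wang, ``A Monte Carlo exploration of threefold base geometries for 4d F-theory vacua,'' arXiv:1510.04978.

\bibitem{GHS} A.~Grassi, J.~Halverson and J.~L.~Shaneson, ``Non-Abelian gauge symmetry and the Higgs mechanism in F-theory,'' arXiv:1402.5962.

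\bibitem{GHS1} A.~Grassi, J.~Halverson and J.~L.~Shaneson, ``Matter from geometry without resolution,'' arXiv:1306.1832.

\bibitem{BIKMSV} M.~Bershadsky, K.~Intriligator, S.~Kachru, D.~R.~Morrison, V.~Sadov and C.~Vafa, ``Geometric singularities and enhanced gauge symmetries,'' Nucl. Phys. B481 (1996) 215, hep-th/9605200.

\bibitem{WZ} Y.-N.~Wang and Z.~Zhang, ``Learning non-Higgsable gauge groups in 4D F-theory,'' arXiv:1804.07296.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on Vanishing Theorems}, Birkh\"auser, 1992.

\bibitem{Ambro} F.~Ambro, ``An injectivity theorem,'' Compos. Math. 150 (2014) 999, arXiv:1209.6134.

\bibitem{Fujino} O.~Fujino, ``Injectivity theorems,'' arXiv:1303.2404.

\bibitem{AmbroModuli} F.~Ambro, ``The moduli b-divisor of an lc-trivial fibration,'' Compos. Math. 141 (2005) 385.

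\bibitem{Flips} J.~Koll\'ar et al., \emph{Flips and Abundance for Algebraic Threefolds}, Ast\'erisque 211 (1992).

\bibitem{KMM} S.~Keel, K.~Matsuki and J.~McKernan, ``Log abundance theorem for threefolds,'' Duke Math. J. 75 (1994) 99; corrections, Duke Math. J. 122 (2004) 625.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, ``Existence of minimal models for varieties of log general type,'' J. Amer. Math. Soc. 23 (2010) 405.

\bibitem{CLS} A.~Constantin, A.~Lukas and E.~Sheridan, ``Global sections and birational geometry of Calabi-Yau type varieties,'' arXiv:2609.36034.

\bibitem{RT} N.~Raghuram and A.~P.~Turner, ``Automatic enhancement in 6D supergravity and F-theory models,'' arXiv:2012.01437.

\end{thebibliography}

\end{document}
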